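\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Dynamical BEC in the thermodynamic limit]{Dynamical Bose--Einstein condensation at positive temperature in the thermodynamic limit}
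\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Bose gas with conserved particle number, weakly coupled to cold thermal radiation, condenses in the thermodynamic limit under the unitary evolution of the closed system. No condensate is assumed initially, no limits are iterated, and no spectral assumption is made. For $N$ bosons in a box, with couplings smaller than an inverse power of $N$, the $N$-body state is close in trace norm to the Gibbs state at all times beyond a polynomial multiple of the radiative time. The one-particle density matrix then satisfies
\[
 \Big\|\gamma_t-\big(1-(T/T_c)^{3/2}\big)_+\,|\chi_0\ra\la\chi_0|\Big\|\longrightarrow0 ,
\]
so the dynamics produces Einstein's phase transition. We also treat a strongly interacting gas, the hard-core Bose gas on the cubic lattice at half filling. For quasi-polynomially small coupling, every initial state reaches the equilibrium free energy density within a quasi-polynomial multiple of the radiative time. At low temperature it develops off-diagonal long-range order. Both results rest on a lower bound for the entropy production in terms of the violation of the KMS condition.
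\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

A Bose--Einstein condensate is made by cooling. One takes a gas in which no orbital is macroscopically occupied, brings it into contact with something colder than the critical temperature, and waits. To derive this process from the Schr\"odinger equation, one has to show that part of a closed system crosses a phase transition, in a time that is not exponentially large in the number of particles.

Chen and Mezher \cite{CM1,CM2} recently found a Hamiltonian mechanism for condensation. Their bosons are confined to a fixed trap and lose energy to a quantized field. They take first the mean-field limit, then the weak-coupling limit, and then the long-time limit, and they obtain complete occupation of the ground state. In that regime the quantum de Finetti theorem represents the initial state as a mixture of condensates, and the radiation moves each of these to the lowest orbital. There is no thermal cloud and no critical temperature. The proof assumes a nonzero initial ground-state amplitude, Diophantine energy levels and positive golden rule rates.

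Here we study the formation problem at fixed density and fixed positive temperature. The initial state may be a hot normal gas, and the field is thermal. We show that the gas condenses, and we bound the time that this takes.

\subsection{Condensation at positive temperature}
Let $H$ be the Hamiltonian of the gas and $\beta=1/T$ the inverse temperature of the radiation. We write $S$ for the von Neumann entropy and set
\[
 \rho_\beta=\frac{e^{-\beta H}}{\Tr e^{-\beta H}},\qquad
 \cS(\rho)=S(\rho\,|\,\rho_\beta)=\beta\Tr(\rho H)-S(\rho)+\log\Tr e^{-\beta H}.
\]
Thus $\cS(\rho)/\beta$ is the excess free energy of $\rho$.

Two notions of condensation will appear. In the sense of Penrose and Onsager \cite{PO}, a positive fraction of the particles occupies one orbital. In the generalized sense \cite{BLP}, a positive fraction has momenta that tend to zero as the volume grows. The second notion says that the infinite-volume limits of the translation-averaged state have off-diagonal long-range order. We prove the first for an asymptotically ideal gas in the continuum, and the second for a lattice gas with hard cores.

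\subsection{The entropic mechanism and its relation to previous work}
If the gas violates the KMS condition, the radiation that it emits is correlated with it. These correlations cost free energy, and only $O(N)$ free energy is available. After a long time, therefore, the operators that couple to the field satisfy the KMS condition with great precision. The main work is to show that this forces condensation. It cannot be done by a high-temperature expansion, and the conservation of the particle number requires information on the scale of the whole system.

Buffet, de Smedt and Pul\'e \cite{BSP1,BSP2} studied the kinetic equation of an ideal Bose gas in a heat bath and proved its convergence to equilibrium, also in the two-phase region. This is the closest predecessor of Theorem~\ref{thm:box}. A kinetic equation arises only after the weak-coupling and infinite-volume limits have been taken, and it does not resolve single orbitals. The same is true of the condensation theorems for the Nordheim equation \cite{EV,LL}.

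Return to equilibrium \cite{JP,BFS} and the Davies limit \cite{Dav} concern one fixed system, with no control as $N\to\infty$. Many-body master equations with quantitative errors are derived in \cite{NR,SA}, and polynomial convergence is obtained in \cite{Sle} in regimes where a spectral gap is available. For Lindblad dynamics without conservation laws, Bergamaschi, Chen and Vazirani \cite{BCV} show that almost stationary states obey approximate detailed balance and are local minima of the free energy. Our argument shares this point of view. Its classical ancestors are Holley's free energy method \cite{Hol} and the two-block estimate of \cite{GPV}.

Condensation in the Gibbs state of the hard-core gas is due to Dyson, Lieb and Simon \cite{DLS} and to Kennedy, Lieb and Shastry \cite{KLS}. We know of no earlier theorem in which a strongly interacting gas acquires this order under a Hamiltonian evolution in the thermodynamic limit.

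\subsection{The microscopic models}
Fix an even form factor $\kappa\in C^3(\R)$ and an exponent $\nu$ such that
\begin{equation}\label{eq:ff}
 \kappa(\omega)\ge c\la\omega\ra^{-\nu},\qquad |\kappa^{(j)}(\omega)|\le C\la\omega\ra^{-2}\quad(0\le j\le3).
\end{equation}
An example is $\kappa(\omega)=(1+\omega^2)^{-1}$.

\medskip\noindent\textbf{Model I: the gas in a box.}
Let $Q=\prod_{i=1}^3(0,L_i)$, with arbitrary sides $L\le L_i\le2L$, and let $N/|Q|\to\bar n>0$ as $L\to\infty$. Let $h$ be the Dirichlet Laplacian $-\Delta$ on $Q$, with ground state $\chi_0$. On $L^2_{\rm sym}(Q^N)$ put
\[
 H=H_0+U,\qquad H_0=\sum_{j=1}^Nh_j,\qquad U=\frac\lambda N\sum_{i<j}v(x_i-x_j),
\]
where $v$ is real, even and bounded. The gas is coupled to a massless scalar field on $\R^3$ by a Hamiltonian of the form used in \cite{CM2},
\begin{equation}\label{eq:modelI}
 \mathcal H=H+\int|\xi|\,a_\xi^*a_\xi\,d\xi+\frac\eta{\sqrt N}\sum_{j=1}^N\int\frac{\kappa(|\xi|)}{\sqrt{|\xi|}}\big(e^{-i\xi\cdot x_j}a_\xi^*+e^{i\xi\cdot x_j}a_\xi\big)\,d\xi .
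\end{equation}
The critical temperature $T_c$ is defined by
\[
 (T/T_c)^{3/2}=\frac{\bar n_c}{\bar n},\qquad \bar n_c=\int_{\R^3}\frac1{e^{\beta|p|^2}-1}\,\frac{dp}{(2\pi)^3}.
\]

\medskip\noindent\textbf{Model II: the hard-core gas.}
Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$ with $L$ even. On $(\mathbb C^2)^{\otimes\Lambda}$, with spin-$\frac12$ operators $S_x^i$, let $b_x=S_x^1-iS_x^2$ and $n_x=b_x^*b_x$. Summing over nearest-neighbor bonds, put
\[
 H=-\frac12\sum_{\la xy\ra}(b_x^*b_y+b_y^*b_x)=-\sum_{\la xy\ra}(S_x^1S_y^1+S_x^2S_y^2).
\]
The density at each site radiates into a field of its own:
\begin{equation}\label{eq:modelII}
 \mathcal H=H+\sum_{x}\int_0^\infty\Big(\omega\,a_x^*(\omega)a_x(\omega)+g\sqrt\omega\,\kappa(\omega)\,n_x\big(a_x^*(\omega)+a_x(\omega)\big)\Big)d\omega .
\end{equation}
The particle number is conserved, and we fix it at $N=|\Lambda|/2$. The reference state $\rho_\beta$ is taken on the whole space $(\mathbb C^2)^{\otimes\Lambda}$.

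\medskip
In both models the initial state is the product of an $N$-particle density matrix $\rho_0$ and the thermal state of the free field \cite{AW}. We denote by $\rho_t$ the reduced density matrix of the gas at time $t$.

\subsection{Main results}
The first theorem concerns the whole $N$-body state. We write $\gamma_t$ for the one-particle density matrix of $\rho_t$, normalized to trace one.

\begin{theorem}[Thermalization and Einstein's condensate fraction]\label{thm:box}
Consider Model I, and fix $\beta,\bar n,e_*>0$. There is an exponent $\fa$, depending only on $\nu$, such that the following holds for all large $L$. If
\[
 0<\eta\le N^{-\fa},\qquad|\lambda|\le N^{-\fa},\qquad\Tr(\rho_0H_0)\le e_*N,
\]
then
\begin{equation}\label{eq:therm}
 \sup_{t\ge N^{\fa}\eta^{-2}}\|\rho_t-\rho_\beta\|_1\le\frac1L .
\end{equation}
Consequently, in operator norm and uniformly in $\rho_0$, $\eta$ and $\lambda$,
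\begin{equation}\label{eq:einstein}
 \lim_{L\to\infty}\ \sup_{t\ge N^{\fa}\eta^{-2}}\Big\|\gamma_t-\big(1-(T/T_c)^{3/2}\big)_+|\chi_0\ra\la\chi_0|\Big\|=0 .
\end{equation}
\end{theorem}

For instance, $\rho_0$ may be the Gibbs state at a temperature above $T_c$, or a state with no particle in $\chi_0$. A condensate forms exactly when the radiation is colder than $T_c$. The scaling $\lambda=\eta^2$ of \cite{CM2} is allowed, and so is the cube with its highly degenerate spectrum. If $\eta=N^{-\fa}$, the waiting time is $N^{3\fa}$.

\begin{proof}
Hypothesis~\ref{hyp} holds with $M=CL^6$ and $g=\eta/\sqrt N$. By Lemma~\ref{lem:ideal} we have $\cS(\rho_0)\le CN$. Let $R=L^b$, with $b$ to be fixed in terms of $\nu$. Choose $\fa$ so large that $g\le R^{-3}$, $|\lambda|\le R^{-1}$ and $2R^3N\le N^\fa$.

For $t\ge N^\fa\eta^{-2}$, let $\sigma$ be the state given by Theorem~\ref{thm:kms}. Then $\cS(\sigma)\le CN$, and \eqref{eq:energy} and Lemma~\ref{lem:ideal} give $\Tr(\sigma H)\le CN$. By Proposition~\ref{prop:close} and Theorem~\ref{thm:kms}(c),
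\[
 \|\rho_t-\rho_\beta\|_1\le CL^{-3/2}+L^{O(1)}R^{-1/6},
\]
where the exponent $O(1)$ depends only on $\nu$. A large $b$ gives \eqref{eq:therm}. Finally, \eqref{eq:einstein} follows from \eqref{eq:therm}, \eqref{eq:gibbsU} and Lemma~\ref{lem:ideal}.
\end{proof}

For Model II, let $\hat n_t(p)=|\Lambda|^{-1}\sum_{x,y}e^{ip\cdot(x-y)}\Tr(\rho_tb_x^*b_y)$ be the number of particles with momentum $p$, and put
\[
 R_L=\exp\big((\log L)^{111}\big).
\]

\begin{theorem}[Condensation of a strongly interacting gas]\label{thm:hc}
Consider Model II. Let the supremum and the infimum below run over all states $\rho_0$ with $|\Lambda|/2$ particles, all $0<g\le R_L^{-1}$, and all $t\ge R_L\,g^{-2}$.
\begin{enumerate}
\item[(i)] For every $\beta>0$, the free energy density converges to its equilibrium value:
\[
 \lim_{L\to\infty}\ \sup\ \frac{\cS(\rho_t)}{|\Lambda|}=0 .
\]
\item[(ii)] There are absolute constants $\beta_0,m_0>0$ such that, for every $\beta\ge\beta_0$, there is a sequence $\epsilon_L\to0$ with
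\[
 \liminf_{L\to\infty}\ \inf\ \frac1N\sum_{|p|<\epsilon_L}\hat n_t(p)\ \ge\ m_0 .
\]
\end{enumerate}
\end{theorem}

The initial state may be a single classical configuration. It then has no coherence between different sites, and $\hat n_0(p)=\frac12$ for every $p$.

\begin{proof}
Hypothesis~\ref{hyp} holds with $M=L^3$, and $\cS(\rho_0)\le C|\Lambda|$. Apply Theorem~\ref{thm:kms} with $R=\exp((\log L)^{110})$. Proposition~\ref{prop:free} gives $\cS(\sigma)=o(|\Lambda|)$. Part (i) follows from Theorem~\ref{thm:kms}(d) and Fannes' continuity bound for the entropy. Proposition~\ref{prop:lro} then gives (ii) with any fixed $\epsilon>0$ in place of $\epsilon_L$, and with $m_0$ independent of $\epsilon$. A diagonal choice yields $\epsilon_L$.
\end{proof}

\begin{remark}[Scope]
In both theorems the coupling to the field tends to zero with the volume. Fixed coupling is not treated, and the exponents are far from optimal. In Model I the pair interaction is too weak to change the equilibrium state. The trap, the form factor and the limiting regime differ from those of \cite{CM2}, so our theorems do not contain theirs. In Model II we do not claim that the single mode $p=0$ is macroscopically occupied. We expect this to fail for initial states that carry a persistent current around the torus.
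\end{remark}

\subsection{Strategy of the proof}
\begin{enumerate}
\item \textbf{Entropy production.} We cut time into windows. In each window, the free energy lost by the gas bounds a trace-norm defect in the KMS condition. In some window this defect must be tiny. No master equation is derived, and no secular approximation is made.
\item \textbf{Commutators.} The defect obeys a Leibniz rule. In a box, a bounded number of commutators of the radiative operators isolates the transition from any given orbital to the ground state.
\item \textbf{A Poincar\'e inequality.} For these transitions, the canonical Bose distribution has a polynomial Poincar\'e constant on both sides of $T_c$. This gives Theorem~\ref{thm:box}.
\item \textbf{Moving a particle.} On the lattice, a doubling argument extends the KMS condition to hops between arbitrary sites. Distant regions then have the same chemical potential, and the free energy density is minimal.
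\item \textbf{A stable infrared bound.} The infrared bound of \cite{DLS} is a property of the Gibbs state. We prove an exponential version that passes to every state with $\cS=o(|\Lambda|)$. This gives Theorem~\ref{thm:hc}.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:kms} carries out the first step, for both models at once. Section~\ref{sec:box} treats the gas in a box, and Section~\ref{sec:hc} the hard-core gas. These two sections are independent of each other. Appendix~\ref{app} recalls the equilibrium properties of the ideal gas. Constants $C,c$ may depend on $\beta,\kappa,\bar n,e_*$ and $v$, but not on $L$, the couplings, the initial state or the time.

\section{Entropy production and the KMS condition}\label{sec:kms}

\subsection{Hilbert space and Hamiltonians}
Let $\Theta$ be the unit sphere or a finite set, with surface or counting measure $d\theta$. The field has one-photon space $L^2(\Theta\times\R_+)$ and free energy operator $H_f$. For $\omega>0$ put $\Phi_\theta(\omega)=\sqrt\omega\,\kappa(\omega)a_\theta^*(\omega)$ and $\Phi_\theta(-\omega)=\Phi_\theta(\omega)^*$. Both \eqref{eq:modelI} and \eqref{eq:modelII} have the form
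\[
 \mathcal H=H+H_f+V,\qquad V=g\int_\Theta d\theta\int_\R d\omega\,X_\theta(\omega)\otimes\Phi_\theta(\omega).
\]
In Model I we use polar coordinates $\xi=\omega\theta$, and $X_\theta(\omega)=\sum_je^{-i\omega\theta\cdot x_j}$. In Model II, $\Theta=\Lambda$ and $X_x(\omega)=n_x$.

The thermal state $\omega_\beta$ of the field is centered and quasi-free, with
\[
 \omega_\beta\big(\Phi_\theta(\omega)^*\Phi_{\theta'}(\omega')\big)=J(\omega)\delta_{\theta\theta'}\delta(\omega-\omega'),\qquad J(\omega)=\frac{\omega\,\kappa(\omega)^2}{1-e^{-\beta\omega}} .
\]
By \eqref{eq:ff}, $J$ and its first three derivatives are $O(\la\omega\ra^{-3})$. Moreover,
\begin{equation}\label{eq:J}
 J(-\omega)=e^{-\beta\omega}J(\omega),\qquad J(\omega)\ge c\la\omega\ra^{-2\nu}\ \text{ for }\omega\ge0 .
\end{equation}
We write $\alpha_t(A)=e^{itH}Ae^{-itH}$ and $\rho_t=\cT_t\rho_0$. The maps $\cT_t$ are completely positive and trace preserving, but they do not form a semigroup.

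\subsection{Hypothesis}
In this section we use only the following properties of the gas.

\begin{hypothesis}\label{hyp}
The operator $e^{-\beta H/2}$ is trace class. The operators $X_\theta(\omega)=X_\theta(-\omega)^*$ are norm continuous in $(\theta,\omega)$ and $C^3$ in $\omega$. There is $M\ge1$ with $|\Theta|\le M$ and $\|\partial_\omega^jX_\theta(\omega)\|\le M$ for $0\le j\le3$.
\end{hypothesis}

Constants in this section depend only on $\beta$ and $\kappa$. We will often use the entropy inequality
\begin{equation}\label{eq:DV}
 \la K\ra_\Omega\le S(\Omega\,|\,\Omega')+\log\la e^K\ra_{\Omega'} ,
\end{equation}
valid for states $\Omega,\Omega'$ and self-adjoint $K$. In particular, finite relative entropy implies finite energy:
\begin{equation}\label{eq:energy}
 \tfrac\beta2\Tr(\rho H)\le\cS(\rho)+\log\Tr e^{-\beta H/2}-\log\Tr e^{-\beta H}.
\end{equation}

\subsection{Loss of memory}
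Let $\mathsf U_t$ be the propagator in the interaction picture. It is generated by $V(t)=g\iint e^{i\omega t}\alpha_t(X_\theta(\omega))\otimes\Phi_\theta(\omega)\,d\theta\,d\omega$. Expand both propagators in $\Tr(B\rho_t)=\la\mathsf U_t^*\alpha_t(B)\mathsf U_t\ra$ and apply Wick's theorem. The contraction of $V(t_1)$ with a factor $V(t_2)$ to its right inserts, at these two places, the two legs of $g^2(\alpha_{t_1}\otimes\alpha_{t_2})\mathcal C(t_1-t_2)$, where
\[
 \mathcal C(t)=\iint J(\omega)e^{-i\omega t}X_\theta(\omega)^*\otimes X_\theta(\omega)\,d\theta\,d\omega .
\]
Three integrations by parts give, in the projective tensor norm,
\begin{equation}\label{eq:C}
 \|\mathcal C(t)\|\le CM^3\la t\ra^{-3}.
\end{equation}
Hence the series converges absolutely. Its terms with $n$ contractions sum to at most $\|B\|(Cg^2M^3t)^n/n!$.

The next lemma holds for arbitrarily long times. It uses the device of isolating one contraction and resumming the others, as in \cite{NR}.

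\begin{lemma}[Restarting the field]\label{lem:restart}
For all $s,\tau\ge0$ and every initial state,
\[
 \|\rho_{s+\tau}-\cT_\tau\rho_s\|_1\le Cg^2M^3,\qquad|\la V\ra_\tau|\le Cg^2M^3,
\]
where $\la V\ra_\tau$ is the expected interaction energy at time $\tau$.
\end{lemma}

\begin{proof}
Take an independent thermal copy $\Phi'$ of the field. For $z\in[0,1]$, couple the gas to $\Phi$ before time $s$, and to $z\Phi+\sqrt{1-z^2}\,\Phi'$ afterwards. This is a unitary evolution. Let $F(z)$ be the resulting expectation at time $s+\tau$ of an observable $B$ of the gas with $\|B\|\le1$. Then $F(1)=\Tr(B\rho_{s+\tau})$ and $F(0)=\Tr(B\cT_\tau\rho_s)$.

In the series for $F(z)$, each contraction between times $t_1<s<t_2$ carries a factor $z$. Differentiation in $z$ marks one such contraction. If its tensor is replaced by a simple tensor $Y\otimes Y'$, all other contractions can be resummed. The result is the expectation of a product of unitary propagators and of the operators $B,Y,Y'$, each freely evolved. It is therefore bounded by $\|Y\|\|Y'\|$. Each marked factor can lie in either propagator, so \eqref{eq:C} gives
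\[
 |F'(z)|\le4g^2\int_0^sdt_1\int_s^{s+\tau}dt_2\,CM^3\la t_2-t_1\ra^{-3}\le Cg^2M^3 .
\]
For the second bound, mark the contraction that contains the middle factor of $\la\mathsf U_\tau^*V(\tau)\mathsf U_\tau\ra$. The same resummation bounds this expectation by $2g^2\int_0^\tau CM^3\la\tau-t\ra^{-3}dt$.
\end{proof}

\subsection{The KMS defect}
For a bounded operator $A$, put $A^\natural=e^{\beta H}Ae^{-\beta H}$ whenever this is bounded. The KMS condition is the identity $A\rho_\beta=\rho_\beta A^\natural$. Given a window length $\tau$ and a state $\sigma$, define
\begin{equation}\label{eq:defect}
 \delta_\sigma(A)=\frac1\tau\int_0^\tau\|A\sigma_s-\sigma_sA^\natural\|_1\,ds,\qquad\sigma_s=e^{-isH}\sigma e^{isH}.
\end{equation}
This is a seminorm in $A$. The identity
\begin{equation}\label{eq:leibniz0}
 AB\sigma-\sigma(AB)^\natural=A(B\sigma-\sigma B^\natural)+(A\sigma-\sigma A^\natural)B^\natural
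\end{equation}
gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
 \delta_\sigma(AB)\le\|A\|\,\delta_\sigma(B)+\delta_\sigma(A)\,\|B^\natural\| .
\end{equation}

A \emph{test function} is a compactly supported function $u_\theta(\omega)$, measurable in $\theta$ and $C^3$ in $\omega$, with $\|u\|_*=\max_{j\le3}\sup|\partial_\omega^ju|<\infty$. Put
\begin{equation}\label{eq:Au}
 X_u(t)=\iint J(\omega)u_\theta(\omega)e^{i\omega t}X_\theta(\omega)\,d\theta\,d\omega,\qquad A_u=\int_\R\alpha_t(X_u(t))\,dt .
\end{equation}
As in \eqref{eq:C}, we have $\|X_u(t)\|\le CM^2\|u\|_*\la t\ra^{-3}$. Between eigenvectors of $H$, the $t$-integral selects the frequency $\omega$ by which the energy is lowered. Hence, by \eqref{eq:J}, $A_u^\natural$ is given by \eqref{eq:Au} with $J(-\omega)$ in place of $J(\omega)$.

\begin{proposition}[Entropy production bounds the defect]\label{prop:ep}
There is a constant $C_0$ such that, for all $\tau>0$ and all $\sigma$ with $\cS(\sigma)<\infty$,
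\begin{equation}\label{eq:second}
 \Sigma(\sigma):=\cS(\sigma)-\cS(\cT_\tau\sigma)+C_0g^2M^3\ge0 .
\end{equation}
If $g^2M^3\tau\le1$, then for every test function $u$,
\begin{equation}\label{eq:ep}
 \delta_\sigma(A_u)\le CM^5\|u\|_*\Big(\sqrt{\Sigma(\sigma)/(g^2\tau)}+\tau^{-1}+g^2\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $B_s$, $0\le s\le\tau$, be a piecewise constant family of operators on the gas with $\|B_s\|\le1$. Define
\[
 \Psi_s=\iint u_\theta(\omega)e^{-i\omega s}\Phi_\theta(\omega)^*\,d\theta\,d\omega,\qquad
 K=\int_0^\tau\big(\alpha_s(B_s)\otimes\Psi_s+\text{h.c.}\big)\,ds .
\]
Let $\Omega=\mathsf U_\tau(\sigma\otimes\omega_\beta)\mathsf U_\tau^*$. We estimate $\la K\ra_\Omega$ in two ways.

\smallskip\noindent\textbf{Step 1: The entropy bound.}
Suppose first that the field has finitely many modes, so that $\omega_\beta$ is a density matrix. Let $\Omega'$ be the product of the gas marginal of $\Omega$ with $\omega_\beta$. Conservation of the total entropy and of the total energy gives the familiar balance \cite{ELV}
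\begin{align*}
 S(\Omega\,|\,\Omega')&=S(\cT_\tau\sigma)-S(\sigma)+\beta\big(\la H_f\ra_\tau-\la H_f\ra_0\big)\\
 &=\cS(\sigma)-\cS(\cT_\tau\sigma)-\beta\la V\ra_\tau .
\end{align*}
Let $\mathsf v$ be the sum of the four integrals $\int_0^\tau\!\int_0^\tau|\omega_\beta(\Psi_s^\#\Psi_{s'}^\#)|\,ds\,ds'$, where each $\Psi^\#$ is $\Psi$ or $\Psi^*$. By Wick's theorem, the odd moments of $K$ in $\Omega'$ vanish, and $\la K^{2n}\ra_{\Omega'}\le(2n-1)!!\,\mathsf v^n$. So \eqref{eq:DV} gives, for all real $y$,
\begin{equation}\label{eq:yK}
 y\la K\ra_\Omega\le\cS(\sigma)-\cS(\cT_\tau\sigma)-\beta\la V\ra_\tau+\tfrac12y^2\mathsf v .
\end{equation}

For the actual field, restrict the photon frequency to $[1/n,n]$ and divide $\Theta\times[1/n,n]$ into small cells. Replace the frequency, the coupling and $u$ by their averages on each cell. Then only one oscillator per cell takes part, and \eqref{eq:yK} applies. As $n\to\infty$ and the cells shrink, all contractions converge uniformly for times in $[0,\tau]$. Thus $\cT_\tau\sigma$ converges in trace norm, and $\la K\ra_\Omega$, $\la V\ra_\tau$ and $\mathsf v$ converge. Since $\cS$ is lower semicontinuous, \eqref{eq:yK} persists in the limit.

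Lemma~\ref{lem:restart} and the choice $y=0$ give \eqref{eq:second}. Integration by parts gives $|\omega_\beta(\Psi_s^\#\Psi_{s'}^\#)|\le CM\|u\|_*^2\la s-s'\ra^{-3}$, so $\mathsf v\le CM\|u\|_*^2\tau$. Optimizing over $y$, we find
\begin{equation}\label{eq:Kup}
 |\la K\ra_\Omega|\le C\|u\|_*\sqrt{M\tau\,\Sigma(\sigma)} .
\end{equation}

\smallskip\noindent\textbf{Step 2: The expansion.}
In the series for $\la\alpha_s(B_s)\otimes\Psi_s\ra_\Omega$, the factor $\Psi_s$ is contracted with some $V(t)$. If $V(t)$ lies in $\mathsf U_\tau$, this contraction produces $-ig\,\alpha_t(X_u(t-s))$. If it lies in $\mathsf U_\tau^*$, the sign is reversed and $J(\omega)$ is replaced by $J(-\omega)$.

Keep the terms with no other contraction, and extend the $t$-integral from $[0,\tau]$ to $\R$. The result is $-ig\Tr[B_s(A_u\sigma_s-\sigma_sA_u^\natural)]$. After integration over $s$, the extension costs $CgM^2\|u\|_*$. The terms with further contractions contribute at most $Cg\tau M^2\|u\|_*(e^{Cg^2M^3\tau}-1)$. Hence
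\[
 \la K\ra_\Omega=2g\operatorname{Im}\int_0^\tau\Tr\big[B_s(A_u\sigma_s-\sigma_sA_u^\natural)\big]ds+O\big(M^5\|u\|_*(g+g^3\tau^2)\big).
\]
Since $\sigma_s$ is continuous in trace norm, the supremum of the main term over all families $B_s$ is $2g\tau\,\delta_\sigma(A_u)$. Comparison with \eqref{eq:Kup} proves \eqref{eq:ep}.
\end{proof}

\begin{theorem}[Approximate KMS states]\label{thm:kms}
Let $R\ge M^4$ be sufficiently large, and put $\tau=R^4$. Suppose that $0<g\le R^{-3}$, $\cS(\rho_0)\le R$ and $t\ge2R^3g^{-2}$. Then there is a state $\sigma$, with the same particle number as $\rho_0$, such that:
\begin{enumerate}
\item[(a)] $\delta_\sigma(A_u)\le CM^5\|u\|_*/R$ for every test function $u$;
\item[(b)] $\cS(\sigma)\le\cS(\rho_0)+1$;
\item[(c)] $\|\rho_t-\rho_\beta\|_1\le\|\sigma-\rho_\beta\|_1+C(M^3/R)^{1/2}$;
\item[(d)] $\|\rho_t-\sigma'\|_1\le CM^3/R$ for some state $\sigma'$ with $\cS(\sigma')\le\cS(\sigma)+1$.
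\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=\lceil1/(g^2R)\rceil$. Then $k\tau\le t$ and $kg^2M^3\le2M^3/R\le2R^{-1/4}$. Put $\sigma^{(j)}=\cT_\tau^j\rho_{t-k\tau}$. Since $\cT_\tau$ contracts the trace distance, Lemma~\ref{lem:restart} gives $\|\rho_t-\sigma^{(k)}\|_1\le CM^3/R$.

Apply \eqref{eq:second} once with duration $t-k\tau$, and then in each window. This shows that $\cS(\sigma^{(j)})\le\cS(\rho_0)+1$ and $\cS(\sigma^{(k)})\le\cS(\sigma^{(j)})+1$ for all $j\le k$. It also gives $\sum_{j<k}\Sigma(\sigma^{(j)})\le3R$. So there is $j<k$ with $\Sigma(\sigma^{(j)})\le3R/k\le3g^2\tau R^{-2}$.

Take $\sigma=\sigma^{(j)}$ and $\sigma'=\sigma^{(k)}$. Then (b) and (d) hold. Part (a) follows from \eqref{eq:ep}, because $g^2\tau\le R^{-2}$. Finally, $\cS(\cT_\tau^{k-j}\rho_\beta)\le CM^3/R$ by \eqref{eq:second}, while $\|\sigma'-\cT_\tau^{k-j}\rho_\beta\|_1\le\|\sigma-\rho_\beta\|_1$. Pinsker's inequality gives (c).
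\end{proof}

\section{The gas in a box}\label{sec:box}

Throughout this section $\sigma$ is a state of Model I that satisfies Theorem~\ref{thm:kms}(a) and $\Tr(\sigma H)\le CN$. We assume $|\lambda|\le R^{-1}$ and put $\varepsilon=R^{-1/3}$. The symbol $L^{O(1)}$ denotes a power of $L$ whose exponent depends only on $\nu$.

The eigenvectors of $h$ are $|m\ra$, $m\in\{1,2,\dots\}^3$, with eigenvalues $E_m=\pi^2\sum_im_i^2/L_i^2$. We write $\one=(1,1,1)$ and $\two=(2,2,2)$, so that $|\one\ra=\chi_0$. Let $b_m$ annihilate a particle in the orbital $m$, and put
\[
 \cN_m=b_m^*b_m,\quad D_m=b_\one^*b_m,\quad q_m=e^{-\beta(E_m-E_\one)},\quad\cM=\{m:E_m\le L^6\}.
\]
Let $\rho_\beta^0$ be the Gibbs state of $H_0$. Since $S(\rho_\beta|\rho_\beta^0)\le2\beta\|U\|$,
\begin{equation}\label{eq:gibbsU}
 \|\rho_\beta-\rho_\beta^0\|_1\le C\|U\|^{1/2}\le C(N/R)^{1/2}.
\end{equation}

\subsection{Isolating the transitions to the ground state}
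Put $A^\flat=e^{\beta H_0}Ae^{-\beta H_0}$. Define $\delta^0$ by \eqref{eq:defect}, with $A^\flat$ in place of $A^\natural$ and with the same $\sigma_s$. The Leibniz rule holds for $\delta^0$. We call an $N$-body operator $A$ \emph{controlled} if
\[
 \|A\|+\|A^\flat\|\le L^{O(1)},\qquad\delta^0(A)\le L^{O(1)}\varepsilon .
\]
A one-body operator $\mathsf a$ is controlled if $d\Gamma(\mathsf a)=\sum_j\mathsf a_j$ is. We use the following rules, each a bounded number of times.
\begin{enumerate}
\item[(R1)] Sums, products and multiples of size $L^{O(1)}$ of controlled $N$-body operators are controlled. Hence so are commutators of controlled one-body operators.
\item[(R2)] If $A$ is controlled and $A^\flat=qA$ with $q\ge\frac12$, then $A^*$ is controlled, because $\delta^0(A^*)=q^{-1}\delta^0(A)$.
\item[(R3)] Let $Z=Z^*$ be controlled and commute with $H_0$. Then $e^{i\varphi Z}$ is controlled, uniformly for $|\varphi|\le\pi$, because $\|[e^{i\varphi Z},\sigma_s]\|_1\le|\varphi|\,\|[Z,\sigma_s]\|_1$.
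\end{enumerate}
If $Z$ has integer spectrum, the average $\mathcal P_Z\sigma_s$ of $e^{i\varphi Z}\sigma_se^{-i\varphi Z}$ over $|\varphi|\le\pi$ commutes with $Z$, and
\begin{equation}\label{eq:pinch}
 \|\sigma_s-\mathcal P_Z\sigma_s\|_1\le2\|[Z,\sigma_s]\|_1 .
\end{equation}

\begin{lemma}[Ground-state transitions are controlled]\label{lem:gen}
The operators $\cN_\one$ and $D_m$ are controlled, uniformly in $m\in\cM$.
\end{lemma}

\begin{proof}
\textbf{Step 1: One direction and one frequency.}
Fix a direction $\theta_0$ and a frequency $\omega_0\in[L^{-2},L^6]$. Let $f(\omega)=\phi(L^2(\omega-\omega_0))$, where $\phi\in C_c^\infty(-1,1)$ and $\phi(0)=1$. We claim that the one-body operator $\mathsf a=\mathsf a(\theta_0,\omega_0)$ defined by
\[
 \la m|\mathsf a|n\ra=f(E_n-E_m)\,\la m|e^{-i(E_n-E_m)\theta_0\cdot x}|n\ra
\]
is controlled.

Let $u$ be $f/(2\pi J)$ times the indicator, normalized to integral one, of the cap of radius $\varepsilon$ around $\theta_0$. By \eqref{eq:J}, $\|u\|_*\le L^{O(1)}\varepsilon^{-2}$. Hence $\delta_\sigma(A_u)\le L^{O(1)}\varepsilon$. For this $u$, integration by parts gives $\|X_u(t)\|\le L^{O(1)}\la t\ra^{-3}$. Replacing $\theta$ by $\theta_0$ changes $X_u(t)$ by at most $L^{O(1)}\varepsilon\la t\ra^{-3}$. Replacing $H$ by $H_0$ changes $\alpha_t(Y)$ by at most $2|t|\|U\|\|Y\|$. These two replacements turn $A_u$ into $d\Gamma(\mathsf a)$. With $e^{-\beta\omega}f$ in place of $f$, they turn $A_u^\natural$ into $d\Gamma(\mathsf a)^\flat$. Both errors are at most $L^{O(1)}\varepsilon$ in norm, which proves the claim.

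\smallskip\noindent\textbf{Step 2: Matrix elements.}
Put $\mathsf m_{jk}(\xi)=\frac2\pi\int_0^\pi\sin(jy)\sin(ky)e^{-i\xi y}dy$. For $\xi>0$, direct integration gives
\begin{equation}\label{eq:mel}
 |\mathsf m_{jk}(\xi)|=\frac{4jk\xi\,|1-(-1)^{j+k}e^{-i\pi\xi}|}{\pi\,|\xi^2-(k-j)^2|\,|\xi^2-(k+j)^2|}.
\end{equation}
In all our applications $j,k,\xi,\xi^{-1}\le L^{O(1)}$. So $|\mathsf m_{jk}(\xi)|\ge L^{-O(1)}$ whenever the phase factor $|1-(-1)^{j+k}e^{-i\pi\xi}|$ is at least $1$.

Take $\theta_0=e_i$ and $\omega_0=\pi^2d/L_i^2$, with $d$ a positive integer. The support of $f$ contains no other multiple of $\pi^2/L_i^2$. Step 1 therefore shows that
\[
 B_{i,d}=\sum_{k^2-j^2=d}\mathsf m_{jk}(\pi d/L_i)\,|j\ra\la k|_i ,
\]
acting on the $i$-th coordinate, is controlled.

Call a pair $j<k$ \emph{good} if its phase factor at $\xi=\pi(k^2-j^2)/L_i$ is at least $1$. The pair $(1,2)$ is good for large $L$. For $k\ge3$, the phase factors of $(1,k)$ and $(2,k)$ are $|1+z|$ and $|1-ze^{3i\pi^2/L_i}|$, for some $z$ with $|z|=1$. Since $|1+z|^2+|1-z|^2=4$, at least one of these two pairs is good.

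\smallskip\noindent\textbf{Step 3: The ground-state projection.}
The equation $k^2-j^2=3$ has only the solution $(j,k)=(1,2)$. So $|1\ra\la2|_i$ is controlled. By (R1) and (R2), so is $z_i=|1\ra\la1|_i-|2\ra\la2|_i$.

Now let $\mathsf a=\mathsf a(\theta_0,\omega_0)$ with $\theta_0=(1,1,1)/\sqrt3$ and $\omega_0=E_\two-E_\one$. The commutator with $z_i$ multiplies $|j\ra\la k|_i$ by $2$ only when $(j,k)=(1,2)$. Hence
\[
 \int_{[-\pi,\pi]^3}e^{-2i\sum_i\varphi_i}\,e^{i\sum_i\varphi_iz_i}\,\mathsf a\,e^{-i\sum_i\varphi_iz_i}\,\frac{d\varphi}{(2\pi)^3}=\la\one|\mathsf a|\two\ra\ |\one\ra\la\two| .
\]
The coefficient is a product of three factors $\mathsf m_{12}(\xi)$ with $\xi$ of order $1/L$. By \eqref{eq:mel} its modulus is at least $cL^{-3}$. Thus $D_\two$ is controlled, by (R1) and (R3). So are
\[
 D_\two^*D_\two=\cN_\two(\cN_\one+1),\qquad D_\two D_\two^*=\cN_\one(\cN_\two+1).
\]
These two commuting operators determine $\cN_\one$. Indeed, their difference is $\cN_\two-\cN_\one$, and for a fixed difference the first is strictly increasing in $\cN_\one$. Applying \eqref{eq:pinch} to both, we approximate $\sigma_s$ by a state that commutes with $\cN_\one$, with average error $L^{O(1)}\varepsilon$. So $\cN_\one=d\Gamma(|\one\ra\la\one|)$ is controlled.

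\smallskip\noindent\textbf{Step 4: All orbitals.}
Since $B_{i,d}|\one\ra=0$, we have $[\,|\one\ra\la m|,B_{i,d}]=|\one\ra\la m|B_{i,d}$. Suppose that $m_i=j$, that $(j,k)$ is good, and that $d=k^2-j^2$. Then this commutator equals $|\one\ra\la m'|$ times a coefficient of modulus at least $L^{-O(1)}$, where $m'$ is $m$ with $j$ replaced by $k$. By Step 2, every orbital in $\cM$ is reached from $\one$ by at most six such moves.
\end{proof}

\subsection{A Poincar\'e inequality for the Bose distribution}
Let $\mu$ be the probability measure on occupation numbers $k=(k_m)_{m\in\cM}$, $\sum_mk_m=N$, that is proportional to $\prod_mq_m^{k_m}$. Let $k^{m\to n}$ be obtained from $k$ by moving one particle from $m$ to $n$.

\begin{lemma}[Poincar\'e inequality at every temperature]\label{lem:poincare}
For every real function $F$,
\[
 \Var_\mu F\le4N^2|\cM|\sum_{m\ne\one}\ \sum_{k:\,k_m\ge1}\mu(k)\big(F(k)-F(k^{m\to\one})\big)^2 .
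\]
\end{lemma}

\begin{proof}
We use path coupling \cite{BD}. Consider the reversible chain in which each pair $\{m,n\}$, at rate one, resamples $(k_m,k_n)$ given all other occupations. If $k_m+k_n=l$, the new value $\xi_l$ of $k_m$ has a law proportional to $(q_m/q_n)^j$ on $0\le j\le l$. Conditioned on $\xi_{l+1}\le l$, the variable $\xi_{l+1}$ has the law of $\xi_l$. Conditioned on $\xi_{l+1}\ge1$, it has the law of $\xi_l+1$. The quantile coupling therefore satisfies $\xi_l\le\xi_{l+1}\le\xi_l+1$.

Take two configurations that differ in the position of one particle. Under this coupling they still differ in at most one particle after every update. They coalesce when the pair of differing orbitals is updated, which happens at rate one. So the semigroup contracts Lipschitz constants by $e^{-t}$. Applied to an eigenfunction, this shows that the spectral gap is at least one:
\[
 \Var_\mu F\le\sum_{\{m,n\}}\mathbb E_\mu\Var\big(F\,\big|\,k_j,\ j\ne m,n\big).
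\]

Order each pair so that $q_m\le q_n$. The conditional weights $w_j$ of $k_m=j$ are then nonincreasing. The conditional variance is thus at most
\[
 \sum_jw_j(F_j-F_0)^2\le N\sum_jw_j\sum_{1\le i\le j}(F_i-F_{i-1})^2\le N^2\sum_{i\ge1}w_i(F_i-F_{i-1})^2 .
\]
So the pair contributes at most $N^2\sum_{k:k_m\ge1}\mu(k)(F(k)-F(k^{m\to n}))^2$. If $n\ne\one$, insert the configuration $k^{m\to\one}=(k^{m\to n})^{n\to\one}$ and use $\mu(k)\le\mu(k^{m\to n})$. Summing over the pairs gives the claim.
\end{proof}

\subsection{Convergence to the Gibbs state}

\begin{proposition}[Approximate KMS states are close to equilibrium]\label{prop:close}
We have $\|\sigma-\rho_\beta\|_1\le CL^{-3/2}+L^{O(1)}R^{-1/6}$.
\end{proposition}

\begin{proof}
For $s\in[0,\tau]$ put $W_m=D_m\sigma_s-q_m\sigma_sD_m$ and
\[
 d_s=\|[\cN_\one,\sigma_s]\|_1+\sum_{m\in\cM\setminus\{\one\}}\|W_m\|_1 .
\]
Since $|\cM|\le L^{O(1)}$, Lemma~\ref{lem:gen} shows that the average of $d_s$ over $s$ is at most $L^{O(1)}\varepsilon$.

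Let $\Pi$ project onto the configurations supported in $\cM$. Since $1-\Pi\le L^{-6}H_0$, we have $\Tr\sigma_s(1-\Pi)\le CL^{-3}$, and hence $\|\sigma_s-\Pi\sigma_s\Pi\|_1\le CL^{-3/2}$. In the same way, $\rho_\beta^0$ is within $CL^{-3}$ of the diagonal state $\mu$.

Next, $[D_m^*D_m,\sigma_s]=D_m^*W_m-W_m^*D_m$. The commuting operators $\cN_\one$ and $D_m^*D_m=\cN_m(\cN_\one+1)$ have integer spectra and determine all occupations in $\cM$. Applying \eqref{eq:pinch} to each of them, we see that $\Pi\sigma_s\Pi$ is within $L^{O(1)}d_s$ of its diagonal $p(k)=\la k|\sigma_s|k\ra$.

It remains to compare $p$ with $\mu$. We have
\[
 \la k^{m\to\one}|W_m|k\ra=\sqrt{k_m(k_\one+1)}\,\big(p(k)-q_mp(k^{m\to\one})\big),\qquad\mu(k)=q_m\mu(k^{m\to\one}).
\]
Let $F=\sqrt{p/\mu}$. Since $(\sqrt x-\sqrt y)^2\le|x-y|$, and since $k\mapsto k^{m\to\one}$ is injective,
\[
 \sum_{k:\,k_m\ge1}\mu(k)\big(F(k)-F(k^{m\to\one})\big)^2\le\|W_m\|_1 .
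\]
Lemma~\ref{lem:poincare} gives $\Var_\mu F\le L^{O(1)}d_s$. Also $1-CL^{-3}\le\mathbb E_\mu F^2\le1$. By Cauchy--Schwarz,
\[
 \|p-\mu\|_1^2\le4\,\mathbb E_\mu(F-1)^2\le8\big(1-(\mathbb E_\mu F)^2\big)\le CL^{-3}+L^{O(1)}d_s .
\]
Altogether, $\|\sigma_s-\rho_\beta^0\|_1\le CL^{-3/2}+L^{O(1)}(d_s+\sqrt{d_s})$. Now use \eqref{eq:gibbsU} and average over $s$, noting that $\|\sigma_s-\rho_\beta\|_1$ does not depend on $s$.
\end{proof}

\section{The hard-core gas}\label{sec:hc}

Put $\ell=\log L$ and $R=e^{\ell^{110}}$. In the first two subsections, $\sigma$ is a state of Model II with $|\Lambda|/2$ particles that satisfies Theorem~\ref{thm:kms}(a), and $\delta=\delta_\sigma$. An operator is \emph{neutral} if it commutes with the particle number. All estimates are for large $L$.

\subsection{A moving particle lemma}
At low temperature, $A^\natural$ need not be bounded uniformly in $L$, even for local $A$. We therefore work with operators of bounded frequency. Let $A[\varphi]$ be obtained from $A$ by multiplying each matrix element that lowers the energy by $\omega$ with $\varphi(\omega)$. Thus
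\[
 A[\varphi]=\int\check\varphi(t)\,\alpha_t(A)\,dt,\qquad\check\varphi(t)=\frac1{2\pi}\int\varphi(\omega)e^{i\omega t}d\omega .
\]
Let $\fA_\Omega$ be the space of operators that change the energy by at most $\Omega$, so that $\fA_\Omega\fA_{\Omega'}\subset\fA_{\Omega+\Omega'}$. Fix a real even Gevrey cutoff $\psi$ with $\psi=1$ on $[-1,1]$, support in $[-2,2]$, and $|\check\psi(t)|\le Ce^{-|t|^{1/2}}$. Put $\psi_\Omega=\psi(\cdot/\Omega)$.

For $\Omega\ge1$ and $A\in\fA_\Omega$ we have
\begin{gather}
 \|A^\natural\|+\delta(A)\le e^{C\Omega}\|A\|,\label{eq:b1}\\
 \delta(A[\varphi])\le C\|\varphi\|_{H^2}\big(\delta(A)+e^{C\Omega}\|A\|/\tau\big).\label{eq:b2}
\end{gather}
The first bound follows from $A^\natural=A[e^{-\beta\omega}\psi_\Omega]$. The second follows from $\int\la t\ra|\check\varphi|\le C\|\varphi\|_{H^2}$ and $\delta(\alpha_tA)\le\delta(A)+|t|(\|A\|+\|A^\natural\|)/\tau$.

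If $A$ is one of $b_x$, $n_x$, $[H,n_x]$, then
\begin{equation}\label{eq:b3}
 \|A-A[\psi_\Omega]\|\le Ce^{-c\Omega}.
\end{equation}
Indeed, counting terms gives $\|\ad_H^jA\|\le C^jj!$ for $j\ge1$. The function $(1-\psi(\omega))\omega^{-j}$ has $H^1$ norm at most $Cj$, so its Fourier transform has $L^1$ norm at most $Cj$. The left side of \eqref{eq:b3} is therefore at most $Cj\,\Omega^{-j}C^jj!$, and we take $j\approx c\Omega$.

Now put $\Omega_0=\ell^2$ and define
\[
 \tilde b_x=b_x[\psi_{\Omega_0}],\qquad Z_{xy}=\tilde b_x^*\tilde b_y,\qquad Y_y=\tilde b_y\tilde b_y^*+\tilde b_y^*\tilde b_y .
\]
The operators $Z_{xy}$ and $Y_y$ lie in $\fA_{4\Omega_0}$ and have norm at most $C$. By \eqref{eq:b3} and the hard-core relation $b_yb_y^*+b_y^*b_y=1$, we have $\|Y_y-1\|\le\frac12$.

\begin{lemma}[Moving a particle]\label{lem:move}
For all $x,z\in\Lambda$, we have $\delta(Z_{xz})\le e^{-\ell^3}$.
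\end{lemma}

\begin{proof}
Let $r=\ell^9$, and let $|x-y|$ be the graph distance.

\smallskip\noindent\textbf{Step 1: Neutral operators in a cube.}
Let $A$ be a neutral operator of norm at most $C$ on a cube of side at most $10r$. The cube has $m\le C\ell^{27}$ sites. For neighbors $x,y$,
\[
 b_x^*b_y=2\,n_x(1-n_y)\,[H,n_x]\,(1-n_x)n_y .
\]
Two configurations in the cube with the same particle number are joined by at most $m^2$ nearest-neighbor hops. So $A$ is a combination, with coefficients at most $e^{Cm^2}$, of at most $4^m$ words of length at most $Cm^2$ in the letters $n_x$, $1-n_x$ and $[H,n_x]$.

Let $\Omega_1=\ell^{55}$, and let $A'$ be obtained by applying $[\psi_{\Omega_1}]$ to every letter. The operator $n_x[\varphi]$ is $A_u$ for $u_y=\delta_{xy}\varphi/(2\pi J)$, and $[H,n_x][\psi_{\Omega_1}]=-n_x[\omega\psi_{\Omega_1}]$. By \eqref{eq:J} and Theorem~\ref{thm:kms}(a), each new letter has defect at most $e^{C\Omega_1}/R$. Using \eqref{eq:leibniz}, \eqref{eq:b1} and \eqref{eq:b3}, we obtain
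\begin{equation}\label{eq:Aprime}
 \|A-A'\|\le e^{C\ell^{54}-c\ell^{55}},\qquad A'\in\fA_{C\ell^{109}},\qquad\delta(A')\le e^{C\ell^{109}}/R .
\end{equation}

\smallskip\noindent\textbf{Step 2: Short hops.}
In the integral that defines $\tilde b_x$, restrict $H$ to the ball of radius $r/3$ around $x$. By the Lieb--Robinson bound \cite{LR}, this changes $\alpha_t(b_x)$ by at most $Ce^{C|t|-cr}$. So it changes $\tilde b_x$ by at most $Ce^{-c\sqrt r}\le e^{-2\ell^4}$. The localized operator still removes exactly one particle.

Let $Z$ be $Y_y$, or $Z_{xy}$ with $|x-y|\le3r$. Then $Z$ is within $Ce^{-2\ell^4}$ of an operator $A$ as in Step 1. Since $Z\in\fA_{4\Omega_0}$,
\[
 Z=A'[\psi_{4\Omega_0}]+(Z-A')[\psi_{4\Omega_0}] .
\]
Apply \eqref{eq:b2} and \eqref{eq:Aprime} to the first term, and \eqref{eq:b1} to the second. This gives
\[
 \delta(Z)\le e^{C\ell^{109}}/R+e^{C\ell^2-2\ell^4}\le e^{-\ell^4}.
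\]

\smallskip\noindent\textbf{Step 3: Doubling the distance.}
Let $|x-z|>3r$, and let $y$ be a middle point of a shortest path from $x$ to $z$. The localized operators at $x$, $y$ and $z$ have disjoint supports. Hence
\[
 Y_yZ_{xz}=Z_{xy}Z_{yz}+Z_{yz}Z_{xy}+E,\qquad E\in\fA_{8\Omega_0},\quad\|E\|\le Ce^{-2\ell^4}.
\]
We now cancel $Y_y$. In \eqref{eq:leibniz0} with $A=Y_y$ and $B=Z_{xz}$, the defect of $Z_{xz}$ is multiplied by $Y_y$ itself, and not by $Y_y^\natural$. So the bound $\|Y_y^{-1}\|\le2$ suffices to give
\[
 \delta(Z_{xz})\le2\,\delta(Y_yZ_{xz})+2\,\delta(Y_y)\|Z_{xz}^\natural\| .
\]
For integers $j$, let $\mathsf d(j)$ be the maximum of $\delta(Z_{xz})$ over $|x-z|\le j$. By \eqref{eq:leibniz}, \eqref{eq:b1} and Step 2,
\[
 \mathsf d(2j)\le e^{C\ell^2}\big(\mathsf d(j)+e^{-\ell^4}\big).
\]
Starting from $j=\lfloor3r\rfloor$, at most $C\ell$ doublings cover the torus. Hence $\delta(Z_{xz})\le e^{C\ell^3-\ell^4}$ for all $x,z$.
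\end{proof}

\subsection{The free energy density}
Let $\hat\sigma=(1-e^{-|\Lambda|})\sigma+e^{-|\Lambda|}\rho_\beta$. The defects of $\hat\sigma$ do not exceed those of $\sigma$, and $\hat\sigma_s\ge e^{-C|\Lambda|}$. Hence $G_s=\log\hat\sigma_s+\beta H$ has norm at most $C|\Lambda|$.

\begin{lemma}[Vanishing first variation]\label{lem:var}
Fix $m$. Uniformly over all sets $X\subset\Lambda$ with $|X|\le m$, connected or not, and all neutral operators $A$ on $X$ with $\|A\|\le1$,
\[
 \frac1\tau\int_0^\tau\|[G_s,A]\hat\sigma_s\|_1\,ds\longrightarrow0\qquad(L\to\infty).
\]
\end{lemma}

\begin{proof}
Constants may depend on $m$. The operator $A$ is a polynomial of bounded degree, with bounded coefficients, in the $b_x^*b_y$ with $x,y\in X$. Replace each of these by $Z_{xy}$, and call the result $\tilde A$. By \eqref{eq:b3} and Lemma~\ref{lem:move},
\[
 \|A-\tilde A\|\le Ce^{-c\ell^2},\qquad\tilde A\in\fA_{C\ell^2},\qquad\delta(\tilde A)\le e^{C\ell^2-\ell^3}.
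\]
Since $|\Lambda|e^{-c\ell^2}\to0$, it suffices to treat $\tilde A$.

The maps $\Delta Z=\hat\sigma_sZ\hat\sigma_s^{-1}$ and $\Delta_\beta Z=e^{-\beta H}Ze^{\beta H}$ are positive operators for the Hilbert--Schmidt product, and
\[
 \ad_{G_s}=\log\Delta-\log\Delta_\beta=\int_0^\infty(\Delta+y)^{-1}(\Delta-\Delta_\beta)(\Delta_\beta+y)^{-1}dy .
\]
With $A_y=\Delta_\beta(\Delta_\beta+y)^{-1}\tilde A$, this becomes
\[
 [G_s,\tilde A]\hat\sigma_s=\int_0^\infty(\Delta+y)^{-1}\big(\hat\sigma_sA_y^\natural-A_y\hat\sigma_s\big)\,dy .
\]
We have $A_y=\tilde A[(1+ye^{-\beta\omega})^{-1}\psi_{C\ell^2}]$. So \eqref{eq:b2} gives $\delta(A_y)\le e^{C\ell^2-\ell^3}/(1+y)$.

The maps $\Delta^{it}$ preserve the trace norm. By Fourier inversion, a function of $\log\Delta$ acts on the trace class with norm at most $C$ times its $H^1$ norm. The spectrum of $\log\Delta$ lies in $[-C|\Lambda|,C|\Lambda|]$. Cutting off $(e^x+y)^{-1}$ just outside this interval, we find that $(\Delta+y)^{-1}$ has norm at most $C|\Lambda|/(y+e^{-C|\Lambda|})$ on the trace class. Integration over $y$ and $s$ gives the bound $C|\Lambda|^2e^{C\ell^2-\ell^3}$, which tends to zero.
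\end{proof}

The next proof adapts local thermodynamic stability \cite{AS} to a conserved particle number.

\begin{proposition}[Minimal free energy density]\label{prop:free}
Uniformly in $\sigma$, we have $\cS(\sigma)=o(|\Lambda|)$.
\end{proposition}

\begin{proof}
Fix a side length $D\ge2$ and an even integer $k$. Terms $o(1)$ refer to $L\to\infty$ at fixed $D$ and $k$, while $C$ does not depend on $D$ or $k$. Cover all but $o(|\Lambda|)$ sites by disjoint cubes of side $D$, the number of cubes being divisible by $k$. Divide the cubes uniformly at random into groups of $k$.

Let $X$ be the union of one group, and $N_X$ the number of particles in it. Let $H_X$ consist of the bonds that lie inside a single cube of $X$. The other bonds that meet $X$ have total norm at most $CkD^2$. Let $\rho_n$ and $Z_X(n)$ be the Gibbs state and the partition function of $H_X$ with $n$ particles.

\smallskip\noindent\textbf{Step 1: Resampling a group.}
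Let $\mathcal E$ be the channel that measures $N_X$ and then prepares $\rho_{N_X}$ on $X$. It has at most $4^{|X|}$ Kraus operators $A$, all neutral and supported in $X$. Positivity of the relative entropy gives
\[
 \cS(\mathcal E\hat\sigma_s)-\cS(\hat\sigma_s)\ge\Tr\big[(\mathcal E\hat\sigma_s-\hat\sigma_s)G_s\big]=\sum_A\Tr\big(A^*[G_s,A]\hat\sigma_s\big).
\]
By Lemma~\ref{lem:var}, the right side is $o(1)$ on average over $s$. Write $\la\cdot\ra$ for expectations in $\hat\sigma_s$, and $S_W$ for its entropy in a region $W$. We have $S(\mathcal E\hat\sigma_s)\ge S_{X^c}+\la S(\rho_{N_X})\ra$. Hence, on average over $s$,
\begin{equation}\label{eq:lts}
 S_\Lambda-S_{X^c}-\beta\la H_X\ra\ge\la\log Z_X(N_X)\ra-CkD^2-o(1).
\end{equation}

\smallskip\noindent\textbf{Step 2: The particle number in a group.}
Let $Z_D$ be the unconstrained partition function of one cube, so that $0\le\log Z_D\le CD^3$. Some particle number $n_*$ has canonical partition function at least $Z_D/(D^3+1)$. By particle--hole symmetry, so does $D^3-n_*$. Every canonical partition function is at least $1$, because the Hamiltonian has zero diagonal.

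Given $n$, set aside $\min\{k,\,2\lceil|n-|X|/2|/D^3\rceil\}$ cubes to absorb the deviation from half filling. Fill the other cubes in pairs, with $n_*$ and $D^3-n_*$ particles. This shows that
\[
 \log Z_X(n)\ge k\log Z_D-Ck\log D-CD^3-C\big|n-|X|/2\big| .
\]
For each half-filled configuration, $N_X$ is a sum of $k$ values in $[0,D^3]$ sampled without replacement. Its mean is $|X|/2+o(1)$, and its variance is at most $kD^6$. So the average of $\la|N_X-|X|/2|\ra$ over the grouping is at most $\sqrt k\,D^3+o(1)$.

\smallskip\noindent\textbf{Step 3: Summation.}
By strong subadditivity, the sum of $S_\Lambda-S_{X^c}$ over the groups is at most $S_\Lambda$. Sum \eqref{eq:lts} over the groups and average over the grouping. Since $S_\Lambda$ and $\la H\ra$ do not depend on $s$,
\[
 \frac{S(\hat\sigma)-\beta\Tr(\hat\sigma H)}{|\Lambda|}\ge\frac{\log Z_D}{D^3}-\frac CD-\frac C{\sqrt k}-o(1).
\]
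Removing the bonds between cubes gives $|\Lambda|^{-1}\log\Tr e^{-\beta H}\le D^{-3}\log Z_D+C/D+o(1)$. Hence $\cS(\hat\sigma)/|\Lambda|\le C/D+C/\sqrt k+o(1)$. Since $D$ and $k$ are arbitrary, $\cS(\hat\sigma)=o(|\Lambda|)$. Fannes' bound transfers this to $\sigma$.
\end{proof}

\subsection{Long-range order from small relative entropy}
For real $f$ on $\Lambda$, write $S^1(f)=\sum_xf_xS_x^1$. Put
\[
 \mathsf c(p)=\tfrac13\sum_i\cos p_i,\qquad \mathsf e(p)=6(1-\mathsf c(p)).
\]
Thus $\mathsf e$ is the symbol of the lattice Laplacian. Functions of $p$ act as Fourier multipliers. We use the Gaussian domination bound of \cite{DLS} (see also \cite{KLS,BU}): if $L$ is even and $\sum_xf_x=0$, then
\begin{equation}\label{eq:GD}
 \Tr e^{-\beta(H-S^1(f))}\le e^{\frac\beta2\la f,\mathsf e^{-1}f\ra}\,\Tr e^{-\beta H}.
\end{equation}
The usual route from \eqref{eq:GD} to equal-time correlations, through the Falk--Bruch inequality, controls only second moments. We need exponential moments, and we obtain them by a complex rotation of the spins, in the spirit of \cite{KT}. Define
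\begin{equation}\label{eq:B}
 \mathsf B(p)=\frac12\sqrt{\frac3{\mathsf e(p)}}\,\coth\Big(\frac\beta2\sqrt{3\mathsf e(p)}\Big)\le\frac1{2\sqrt2\sqrt{1-\mathsf c(p)}}+\frac1{\beta\,\mathsf e(p)} .
\end{equation}

\begin{lemma}[Equal-time Gaussian domination]\label{lem:etgd}
If $\sum_xf_x=0$ and $\|f\|_\infty\le1$, then
\[
 \log\Tr\big(\rho_\beta e^{S^1(f)}\big)\le\tfrac12\big(1+C\|f\|_\infty^2\big)\la f,\mathsf Bf\ra .
\]
\end{lemma}

\begin{proof}
With $\mathsf m=\sqrt{3\mathsf e}$, define
\[
 u_s=\frac{\sinh(\mathsf m(s-\beta/2))}{2\sinh(\mathsf m\beta/2)}\,f,\qquad0\le s\le\beta .
\]
The multiplier is a smooth function of $\mathsf m^2$, and hence of $p$, uniformly in $s$. So $\|u_s\|_\infty\le C\|f\|_\infty$. Also $u_\beta-u_0=f$.

The operator $W_s=e^{S^1(u_s)}e^{-sH}e^{-S^1(u_0)}$ satisfies $W_0=1$ and $\Tr W_\beta=\Tr(e^{S^1(f)}e^{-\beta H})$. Moreover $\dot W_s=-(K_s+iK_s')W_s$, where $K_s$ and $K_s'$ are self-adjoint and
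\[
 K_s=\cosh\big(\ad_{S^1(u_s)}\big)H-S^1(\dot u_s).
\]
In the Trotter product for $W_\beta$, the factors generated by $K_s'$ are unitary. H\"older's inequality for Schatten norms therefore gives
\[
 \log\Tr W_\beta\le\frac1\beta\int_0^\beta\log\Tr e^{-\beta K_s}\,ds .
\]
Only the terms $S_x^2S_y^2$, of norm $\frac14$, fail to commute with $S^1(u_s)$. Hence
\begin{align*}
 \big\|\cosh\big(\ad_{S^1(u_s)}\big)H-H\big\|&\le\frac14\sum_{\la xy\ra}\big(\cosh(|u_{s,x}|+|u_{s,y}|)-1\big)\\
 &\le\frac32\big(1+C\|f\|_\infty^2\big)\|u_s\|_2^2 .
\end{align*}
Combining this with \eqref{eq:GD}, we get
\[
 \log\Tr\big(\rho_\beta e^{S^1(f)}\big)\le\big(1+C\|f\|_\infty^2\big)\int_0^\beta\Big(\frac12\la\dot u_s,\mathsf e^{-1}\dot u_s\ra+\frac32\|u_s\|_2^2\Big)ds .
\]
Since $\ddot u_s=3\mathsf e\,u_s$, the integral equals $\frac12[\la u_s,\mathsf e^{-1}\dot u_s\ra]_0^\beta=\frac12\la f,\mathsf Bf\ra$.
\end{proof}

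\begin{proposition}[Stability of condensation]\label{prop:lro}
There are $\beta_0,m_0>0$ with the following property. Let $\beta\ge\beta_0$, and let $\rho^{(L)}$ be states with $N=|\Lambda|/2$ particles and $\cS(\rho^{(L)})=o(|\Lambda|)$. Then their momentum distributions satisfy, for every $\epsilon>0$,
\[
 \liminf_{L\to\infty}\frac1N\sum_{|p|<\epsilon}\hat n(p)\ge m_0 .
\]
\end{proposition}

\begin{proof}
Write $\la\cdot\ra$ for expectations in $\rho^{(L)}$, and $dp$ for normalized Lebesgue measure on $[-\pi,\pi]^3$. Define
\[
 \mu_L=|\Lambda|^{-2}\sum_p\sum_{x,y}e^{ip\cdot(x-y)}\la S_x^1S_y^1\ra\,\delta_p .
\]
This is an even positive measure of mass $\frac14$. The particle number is fixed, so $\la S_x^1S_y^1\ra=\la S_x^2S_y^2\ra$. At half filling it follows that
\[
 \frac1N\sum_{|p|<\epsilon}\hat n(p)=4\mu_L(\{|p|<\epsilon\}).
\]
It therefore suffices to bound $\mu(\{0\})$ from below for each weak limit point $\mu$ of $\mu_L$.

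\smallskip\noindent\textbf{Step 1: The infrared bound.}
Let $\phi$ be a real, even, finitely supported function on $\mathbb Z^3$ with $\sum_x\phi_x=0$. Constants in this step may depend on $\phi$. Put $\mathcal Q=\sum_x(\phi*S^1)_x^2$, so that $\la\mathcal Q\ra=|\Lambda|\int\hat\phi^2\,d\mu_L$.

Let $\zeta_x$ be independent random signs, and let $f=y\,\phi*\zeta$ with $y>0$ small. Since the $S_x^1$ commute,
\[
 \mathbb E\,e^{S^1(f)}=\prod_x\cosh\big(y(\phi*S^1)_x\big)\ge\exp\big(\tfrac12y^2(1-Cy^2)\mathcal Q\big).
\]
For a real matrix $0\le P<1$, Gaussian linearization and $\cosh x\le e^{x^2/2}$ give $\mathbb E\,e^{\la\zeta,P\zeta\ra/2}\le\det(1-P)^{-1/2}$. We use this with $P=(1+Cy^2)y^2\hat\phi^2\mathsf B$, noting that $\hat\phi^2\mathsf B$ is bounded. Lemma~\ref{lem:etgd} and \eqref{eq:DV} then give
\[
 \tfrac12y^2(1-Cy^2)\la\mathcal Q\ra\le\cS(\rho^{(L)})+\tfrac12y^2(1+Cy^2)\sum_{p\ne0}\hat\phi(p)^2\mathsf B(p).
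\]
Divide by $|\Lambda|$, let $L\to\infty$, and then let $y\to0$. We obtain $\int\hat\phi^2d\mu\le\int\hat\phi^2\mathsf B\,dp$.

Every even continuous function that vanishes near $0$ is a uniform limit of functions $\hat\phi$, namely of $\mathsf e$ times even trigonometric polynomials. Since $\mathsf B$ is integrable, it follows that $\mu\le\mathsf B\,dp$ away from $p=0$.

\smallskip\noindent\textbf{Step 2: The sum rule.}
Following \cite{KLS}, we use the energy. The product state polarized along the first axis shows that $\log\Tr e^{-\beta H}\ge\frac34\beta|\Lambda|$. Hence $\la H\ra/|\Lambda|\le-\frac34+\beta^{-1}\log2+o(1)$. Since $\int\mathsf c\,d\mu_L=-\la H\ra/(6|\Lambda|)$, Step 1 and \eqref{eq:B} give
\[
 \frac18-\frac{\log2}{6\beta}\le\int\mathsf c\,d\mu\le\mu(\{0\})+\frac1{2\sqrt2}\int\frac{\mathsf c_+}{\sqrt{1-\mathsf c}}\,dp+\frac1\beta\int\frac{dp}{\mathsf e} .
\]
The last integral is finite in three dimensions. The one before it is smaller than the integral of \cite{KLS},
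\[
 \int\mathsf c_+\sqrt{\frac{1+\mathsf c}{1-\mathsf c}}\,dp<0.35,
\]
whose value $0.3499$ is tabulated in \cite[Table 1]{BU}. Since $0.35/(2\sqrt2)<0.1238$, we conclude that $\mu(\{0\})\ge10^{-3}$ for all $\beta$ above an absolute constant.
\end{proof}

\appendix
\section{The canonical ideal gas}\label{app}

We include a proof of the following classical facts, for the boxes used here.

\begin{lemma}[Equilibrium of the ideal gas]\label{lem:ideal}
In Model I, $|\log\Tr e^{-bH_0}|\le C_bN$ for each fixed $b>0$. In the state $\rho_\beta^0$,
\[
 \la\cN_\one\ra/N\longrightarrow(1-\bar n_c/\bar n)_+,\qquad\sup_{m\ne\one}\la\cN_m\ra\le CL^2 .
\]
\end{lemma}

\begin{proof}
For $m\ne\one$ we have $E_m-E_\one\ge c|m|^2/L^2$. The first claim follows from
\[
 e^{-bNE_\one}\le\Tr e^{-bH_0}\le\prod_{m\ne\one}\big(1-e^{-b(E_m-E_\one)}\big)^{-1}.
\]

Let $Y$ be a sum of independent geometric variables with parameters $q_m$, $m\ne\one$. In $\rho_\beta^0$, the excited occupations have the law of these variables conditioned on $Y\le N$. Put $z_N=\mathbb P(Y\le N)$. Then, in $\rho_\beta^0$ and for every $m$, the event $\cN_m\ge j$ has probability $q_m^jz_{N-j}/z_N$. For $m\ne\one$ this gives $\la\cN_m\ra\le q_m/(1-q_m)\le CL^2$.

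Comparison with integrals gives $\mathbb EY/|Q|\to\bar n_c$ and $\Var Y\le CL^4$. If $\bar n>\bar n_c$, then $z_N\to1$, and hence $\la\cN_\one\ra/|Q|\to\bar n-\bar n_c$.

The sequence $z_N$ is a convolution of log-concave sequences, so it is log-concave. Therefore $\la\cN_\one\ra=\sum_{j\ge1}z_{N-j}/z_N$ is nondecreasing in $N$. If $\bar n\le\bar n_c$, comparison with densities slightly above $\bar n_c$ gives $\la\cN_\one\ra/|Q|\to0$.
\end{proof}

\end{document}
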